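\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Zhat{\widehat{Z}}
\def\CL{\mathcal{L}}
\def\Spinc{\operatorname{Spin}^c}
\def\sign{\operatorname{sign}}
\def\tr{\operatorname{tr}}
\def\ds{\mathbf{s}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the Gukov--Manolescu surgery formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gukov and Manolescu attached a series $F_K(x,q)$ to knots given by negative definite plumbings, and showed that a Laplace transform turns it into the invariants $\Zhat_a(q)$ of Dehn surgeries on the knot. We give a short proof of this formula for rational slopes, including the sign, the power of $q$ and the $\Spinc$ labels. The proof consists in completing the square at one vertex of the plumbing tree, and it uses no gluing theorem. The same identity, applied at another vertex, gives their formula for torus knots.
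\end{abstract}

\maketitle

\section{Introduction}

The Witten--Reshetikhin--Turaev invariants of a closed three-manifold $Y$ live at roots of unity. With categorification in mind, Gukov, Pei, Putrov and Vafa \cite{GPPV} predicted that they can be recovered from the radial limits of certain $q$-series $\Zhat_a(Y;q)$. They also wrote these series down when $Y$ is a negative definite plumbing. To go beyond plumbings, one needs to know how $\Zhat_a$ behaves under surgery.

Gukov and Manolescu \cite{GM} answered this question for knots that are themselves given by plumbings. To such a knot they assigned a series $F_K(x,q)$, and they recovered the invariants of its surgeries by means of the Laplace transform
\[
\CL^{(a)}_{p/r}(x^uq^j)=\begin{cases} q^{\,j-u^2r/p} & \text{if } ru-a\in p\Z,\\ 0&\text{otherwise.}\end{cases}
\]
Their result is the model for the conjectural surgery formula for arbitrary knots. Our aim is to give a short, self-contained proof of it. In the statement, $\ds(p,r)$ is the Dedekind sum and $\Gamma_{p/r}$ is the plumbing tree produced by the surgery; see Section~\ref{sec:Dehn}.

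\begin{theorem}[{\cite[Theorem 1.2]{GM}}]\label{thm:Dehn}
Let $K$ be a knot in an integral homology sphere, given by a plumbing tree $\Gamma$ with a distinguished vertex $v_0$ such that $\Gamma-v_0$ is negative definite. Let $p\neq0$ and $r>0$ be coprime, and let $Y_{p/r}$ be the $p/r$ surgery on $K$. Suppose that $\Gamma_{p/r}$ is negative definite, or just weakly negative definite. Then, for every $a\in\Spinc(Y_{p/r})\cong(\Z+\frac{r+1}2)/p\Z$,
\[
\Zhat_a(Y_{p/r};q)=\eps\, q^d\cdot\CL^{(a)}_{p/r}\Bigl[(x^{\frac1{2r}}-x^{-\frac1{2r}})F_K(x,q)\Bigr],
\]
where
\[
\eps=-\sign(p),\qquad d=3\,\ds(p,r)+\frac34\sign(p)-\frac p{4r}.
\]
\end{theorem}

The same argument computes the series of torus knots.

\begin{theorem}[{\cite[Theorem 1.3]{GM}}]\label{thm:torus}
Let $s,t>1$ be coprime and let $K=T(s,t)$. Then
\[
F_K(x,q)=q^{\frac{(s-1)(t-1)}2}\cdot\frac12\sum_{m\geq1}\eps_m\,(x^{\frac m2}-x^{-\frac m2})\,q^{\frac{m^2-(st-s-t)^2}{4st}},
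\]
where $\eps_m=-1$ if $m\equiv st\pm(s+t)$ and $\eps_m=1$ if $m\equiv st\pm(s-t)$ modulo $2st$, and $\eps_m=0$ otherwise.
\end{theorem}

The proof of Theorem~\ref{thm:Dehn} in \cite{GM} starts from a gluing theorem for a larger family of series, indexed by a relative $\Spinc$ structure and an integer $n$. It then evaluates this family on every parametrized solid torus, removes the dependence on $n$ using an action of $H_1(T^2)$, and matches the resulting sums with the Laplace transform. Theorem~\ref{thm:torus} is deduced from Theorem~\ref{thm:Dehn}, a computation for Brieskorn spheres, and a uniqueness lemma for Laplace transforms.

Here both theorems come from one identity. Deleting a vertex breaks a plumbing tree into branches, and to each branch $B$ we attach a series $F_B(x,q)$. Completing the square at the deleted vertex expresses the series of the tree as a Gaussian transform of the product of the $F_B$ (Lemma~\ref{lem:square}). At the vertex $v_0$ of $\Gamma_{p/r}$, the knot contributes $F_K$ and a linear branch contributes $x^{1/2r}-x^{-1/2r}$. This gives Theorem~\ref{thm:Dehn}. At the trivalent vertex of the tree for $T(s,t)$ there are two linear branches, and we get Theorem~\ref{thm:torus}. The series of a linear branch is found by induction from the same identity. The only outside input is Dedekind reciprocity, which serves to put the powers of $q$ in closed form.

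The individual ingredients have precedents. Diagonalizing a tree one vertex at a time is classical \cite{EN}. Akhmechet, Johnson and Park \cite{AJP} use the orthogonal splitting at $v_0$ in their integer surgery formula for weighted graded roots. Gukov, Park and Putrov \cite{GPP} pass from integral to rational surgery by eliminating auxiliary variables, in the way Bar-Natan and Lawrence \cite{BL} did for the LMO invariant. The reduction theorem of Gukov, Katzarkov and Svoboda \cite{GKS} for Seifert manifolds corresponds to the case of Lemma~\ref{lem:square} in which all branches are linear. Park \cite{Park} derived Theorem~\ref{thm:torus} directly from the plumbing, for all root systems, up to a sign and a power of $q$. Guicardi and Jagadale \cite{GJ} recover the surgery formula from a TQFT framework, and Moore and Tarasca \cite{MT} generalize the gluing theorem to root lattices. What we add is to treat the knot and the filling torus as branches of the same kind, and to keep the variable $x$ through the Gaussian transform. The identity can then be iterated, and it carries the $\Spinc$ labels and all the constants with it.

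Although we do not need the gluing theorem, we include it so that all three results of \cite{GM} on plumbings are proved here. It is a regrouping of terms, and our argument for it is in substance the original one.

\begin{theorem}[{\cite[Theorem 1.1]{GM}}]\label{thm:glue}
Let $Y^\pm$ be plumbed knot complements with invertible linking matrices, and suppose that the tree of their standard gluing $Y$ is weakly negative definite. If the relative $\Spinc$ structures $a^\pm$ glue to $a$, then, term by term,
\[
\Zhat_a(Y;q)=(-1)^\tau q^\xi\sum_{n\in\Z}\oint_{|z|=1}\frac{dz}{2\pi iz}\,\Zhat_{a^-}(Y^-;z,n,q)\,\Zhat_{a^+}(Y^+;z,n,q),
\]
with $\tau\in\Z$ and $\xi\in\Q$ as in Section~\ref{sec:glue}.
\end{theorem}

\medskip
{\bf Remark.} The statement of \cite[Theorem 1.2]{GM} asks that $Y_{p/r}$ be represented by a negative definite plumbing. Its proof requires the tree produced by the surgery to be weakly negative definite \cite[Section 6.3]{GM}, and we take the hypothesis in this form. The existence of some other negative definite tree for $Y_{p/r}$ does not ensure that the Laplace transform converges; see Example~\ref{ex:trefoil}. However, the two-variable identity \eqref{eq:twovar} behind Theorem~\ref{thm:Dehn} holds for every nonzero slope.

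\medskip
{\bf Organization of the paper.} Section~\ref{sec:conv} fixes notation. In Section~\ref{sec:plumb} we recall the series $\Zhat_a$, prove the basic identity, and apply it to linear branches. Theorems~\ref{thm:Dehn} and~\ref{thm:glue} are proved in Section~\ref{sec:knots}, and Theorem~\ref{thm:torus} in Section~\ref{sec:torus}.

\section{Conventions}\label{sec:conv}

We write $\omega=x^{1/2}-x^{-1/2}$. For $\nu<0$, the symbol $\omega^\nu$ stands for the average of the expansions of this function at $x=0$ and at $x=\infty$. Let $c_\nu(j)$ be the coefficient of $x^j$ in $\omega^\nu$. For all $\nu\in\Z$ we have $\omega\cdot\omega^\nu=\omega^{\nu+1}$ and $c_\nu(-j)=(-1)^\nu c_\nu(j)$.

For a rational number $e\neq0$, we define the Gaussian transform
\[
T_e(x^uq^j)=x^{-u/e}\,q^{\,j-u^2/e}.
\]
It is injective on monomials, so it extends to arbitrary formal sums. A sum of monomials in $q$ alone is said to \emph{converge} if only finitely many nonzero terms have exponent below any given bound.

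For a symmetric matrix $M$ with signature $\sigma$ and with $\pi$ positive eigenvalues, we put
\[
N(M)=(-1)^\pi q^{(3\sigma-\tr M)/4}.
\]
For $1\times1$ matrices this gives $N(0)=1$, and $N(e)=-\sign(e)\,q^{(3\sign(e)-e)/4}$ if $e\ne0$.

For coprime $p$ and $r>0$, the Dedekind sum is $\ds(p,r)=\sum_{i=1}^{r-1}((i/r))((ip/r))$, where $((y))=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$. It depends only on $p$ modulo $r$, is odd in $p$, and is unchanged when $p$ is inverted modulo $r$. For $p>0$ it satisfies the reciprocity law \cite[Chapter 2]{RG}
\begin{equation}\label{eq:recip}
3\,\ds(p,r)+3\,\ds(r,p)=\frac14\Bigl(\frac pr+\frac rp+\frac1{pr}-3\Bigr).
\end{equation}

\section{Plumbed manifolds}\label{sec:plumb}

\subsection{The $q$-series}
Let $\Gamma$ be a finite tree with vertex set $V$, integer weights $m_v$ and degrees $\delta_v$. Its linking matrix $M$ has the weights on the diagonal, and its other entries are $1$ for adjacent vertices and $0$ otherwise. Let $Y$ be the associated plumbed three-manifold. When $M$ is invertible, we have $\Spinc(Y)=(\frac12\delta+\Z^V)/M\Z^V$ and
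\begin{equation}\label{eq:Z}
\Zhat_a(Y;q)=N(M)\sum_{\ell\in a}w_\ell\,q^{-(\ell,M^{-1}\ell)},\qquad w_\ell=\prod_{v\in V}c_{2-\delta_v}(\ell_v).
\end{equation}
This is the definition in \cite{GPPV} and \cite[Section 4.3]{GM} with the contour integrals carried out; our vectors are half of theirs. The integrals produce $w_{-\ell}$, which equals $w_\ell$ because $\sum(2-\delta_v)=2$.

The tree is \emph{weakly negative definite} if $M$ is invertible and $M^{-1}$ is negative definite on the span of the vertices of degree at least $3$. In that case \eqref{eq:Z} converges, since the remaining coordinates of $\ell$ are bounded when $w_\ell\neq0$. For the topological invariance of the series in this paper, see \cite[Sections 4.4 and 6.1]{GM} and \cite[Appendix A]{HNS}. It justifies the notation, but our proofs are identities between explicit sums and do not use it.

\subsection{Completing the square}
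Fix a vertex $v$. We allow $\Gamma$ to have one loose edge at $v$, which is counted in $\delta_v$ and does not affect $M$. For invertible $M$, set
\[
S_{\Gamma,v}(x,q)=N(M)\sum_{\ell\in\frac12\delta+\Z^V}w_\ell\;x^{-(M^{-1}\ell)_v}\,q^{-(\ell,M^{-1}\ell)}.
\]

A \emph{branch} is a negative definite weighted tree $B$ with a loose edge at a vertex $\rho$, its root. We denote its matrix by $B$ as well, and define
\[
\beta(B)=(B^{-1})_{\rho\rho},\qquad F_B(x,q)=q^{-\beta(B)/4}\,S_{B,\rho}(x,q).
\]
Only finitely many terms of $F_B$ lie below any given power of $q$. Hence such series can be multiplied together, and their product can be multiplied by any $\omega^\nu$.

\begin{lemma}\label{lem:square}
Suppose that the components $B_1,\dots,B_k$ of $\Gamma-v$ are negative definite. Regard them as branches rooted at the neighbors of $v$, and put $e=m_v-\sum\beta(B_i)$.
\begin{enumerate}
\item[(a)] The matrix $M$ is congruent over $\Q$ to $(e)\oplus B_1\oplus\dots\oplus B_k$, and
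\[
\det M=e\prod\det B_i,\qquad N(M)=N(e)\prod q^{-\beta(B_i)/4}N(B_i).
\]
\item[(b)] If $e\neq0$, then $(M^{-1})_{vv}=1/e$ and
\begin{equation}\label{eq:key}
S_{\Gamma,v}=N(e)\cdot T_e\bigl[\omega^{2-\delta_v}F_{B_1}\cdots F_{B_k}\bigr].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\bigoplus B_i$, and let $\lambda$ be the indicator vector of the roots $\rho_i$. Then
\[
M=\begin{pmatrix}m_v&\lambda^{T}\\ \lambda&B\end{pmatrix},\qquad e=m_v-(\lambda,B^{-1}\lambda).
\]
The substitution $(y_v,y')\mapsto(y_v,\,y'-y_vB^{-1}\lambda)$ has determinant one and turns $M$ into $(e)\oplus B$. Together with $\tr M=e+\sum(\tr B_i+\beta(B_i))$, this proves (a).

For (b), write $\ell=(\ell_v,\ell_1,\dots,\ell_k)=(\ell_v,\ell')$ and put
\[
u=\ell_v-(\lambda,B^{-1}\ell')=\ell_v-\sum(B_i^{-1}\ell_i)_{\rho_i}.
\]
The solution of $My=\ell$ is $y_v=u/e$, $y'=B^{-1}(\ell'-y_v\lambda)$. Therefore
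\begin{equation}\label{eq:square}
(M^{-1}\ell)_v=\frac ue,\qquad(\ell,M^{-1}\ell)=\frac{u^2}e+\sum(\ell_i,B_i^{-1}\ell_i).
\end{equation}
In particular $(M^{-1})_{vv}=1/e$. Since $w_\ell=c_{2-\delta_v}(\ell_v)\prod w_{\ell_i}$, multiplying out gives
\[
N(e)\,\omega^{2-\delta_v}F_{B_1}\cdots F_{B_k}=N(M)\sum_\ell w_\ell\;x^u\,q^{-\sum(\ell_i,B_i^{-1}\ell_i)},
\]
where each monomial arises from finitely many $\ell$. By \eqref{eq:square}, $T_e$ takes the right-hand side to $S_{\Gamma,v}$, term by term.
\end{proof}

If $e<0$ and there is a loose edge at $v$, then $\Gamma$ is itself a branch, with $\beta(\Gamma)=1/e$. In this case \eqref{eq:key} becomes the recursion
\begin{equation}\label{eq:rec}
F_\Gamma=q^{-(3+e+1/e)/4}\;T_e\bigl[\omega^{1-k}F_{B_1}\cdots F_{B_k}\bigr].
\end{equation}

\subsection{Legs}
For coprime $0\leq r'<r$ we define a linear graph $L(r,r')$, called a \emph{leg}. The leg $L(1,0)$ is empty. Otherwise, write $r=mr'-r''$ with $0\leq r''<r'$, and let $L(r,r')$ consist of a root of weight $-m$ with $L(r',r'')$ attached to it. This is the usual graph of the continued fraction of $-r/r'$.

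We assign to the empty leg the values $\det=1$, $\beta=0$ and $F=\omega$. Lemma~\ref{lem:square} remains valid if this leg is listed among the $B_i$ and counted in the exponent $2-\delta_v$, since doing so only splits a factor $\omega$ off $\omega^{2-\delta_v}$.

\begin{lemma}\label{lem:leg}
The leg $L=L(r,r')$ is negative definite, with $|\det L|=r$, $\beta(L)=-r'/r$ and
\[
F_L=q^{3\ds(r',r)}\,(x^{\frac1{2r}}-x^{-\frac1{2r}}).
\]
\end{lemma}

\begin{proof}
This holds for the empty leg, and we argue by induction. At the root we have $e=-m+r''/r'=-r/r'<0$, so Lemma~\ref{lem:square} gives the first three claims. Since $T_e(x^{\pm1/2r'})=q^{1/4rr'}x^{\pm1/2r}$, equation \eqref{eq:rec} with $k=1$ shows that $F_L$ is $x^{1/2r}-x^{-1/2r}$ times $q$ to the power
\[
3\,\ds(r'',r')+\frac14\Bigl(\frac r{r'}+\frac{r'}r+\frac1{rr'}-3\Bigr).
\]
As $\ds(r'',r')=-\ds(r,r')$, this equals $3\,\ds(r',r)$ by \eqref{eq:recip}.
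\end{proof}

\section{Plumbed knot complements}\label{sec:knots}

\subsection{The series $F_K$}
A vertex $v_0$ of $\Gamma$, of degree $k$, determines a framed knot $K$ in the manifold plumbed along $\Gamma-v_0$. Let $Y$ be its complement. A relative $\Spinc$ structure on $Y$ is represented by a vector $a\in\frac12\delta+\Z^V$. With $x=z^2$ and $n\in\Z$, the definition in \cite[Section 6.1]{GM} reads
\begin{equation}\label{eq:open}
\Zhat_a(Y;z,n,q)=N(M)\,\omega^{1-k}\sum_{\substack{\ell=a+My\\ y\in\Z^V,\ y_{v_0}=n}}\Bigl(\prod_{v\neq v_0}c_{2-\delta_v}(-\ell_v)\Bigr)\,x^{\ell_{v_0}}\,q^{-(\ell,M^{-1}\ell)}.
\end{equation}

Now let $K$ be as in Theorem~\ref{thm:Dehn}, so that the branches $B_1,\dots,B_k$ at $v_0$ are negative definite and unimodular. The Seifert framing is the weight $m_{v_0}=\sum\beta(B_i)$ that makes $M$ singular. By definition \cite[Sections 6.6 and 6.7]{GM}, $F_K(x,q)$ is the series \eqref{eq:open} for this framing, with $n=0$ and with $a$ self-conjugate. The last condition means that $a=Mb$ with $b_{v_0}=0$, and the exponent $(\ell,M^{-1}\ell)$ is then read as $(b+y,M(b+y))$.

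\begin{lemma}\label{lem:FK}
We have $F_K=\omega^{1-k}F_{B_1}\cdots F_{B_k}$.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the restriction of $-\ell$ to $B_i$. The vector $b+y$ vanishes at $v_0$, so its restriction to $B_i$ is $-B_i^{-1}\ell_i$. Hence
\[
\ell_{v_0}=-\sum(B_i^{-1}\ell_i)_{\rho_i},\qquad(b+y,M(b+y))=\sum(\ell_i,B_i^{-1}\ell_i).
\]
By unimodularity, the $\ell_i$ run independently through all the vectors in the sums defining the $F_{B_i}$. The prefactors agree by Lemma~\ref{lem:square}(a) with $e=0$.
\end{proof}

\subsection{The Dehn surgery formula}\label{sec:Dehn}
Write $p/r=m+r'/r$ with $m\in\Z$ and $0\leq r'<r$. The tree $\Gamma_{p/r}$ is obtained from $\Gamma$ by giving $v_0$ the weight $m+\sum\beta(B_i)$ and attaching the leg $L(r,r')$ to it. This is the usual integral presentation of $Y_{p/r}$, with the continued fraction of $p/r$ measured from the Seifert framing.

\begin{proof}[Proof of Theorem~\ref{thm:Dehn}]
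Let $M$ and $V$ now refer to $\Gamma_{p/r}$, and apply Lemma~\ref{lem:square} at $v_0$. The branches are $B_1,\dots,B_k$ and $L(r,r')$. By Lemma~\ref{lem:leg} we have $e=m+r'/r=p/r$ and $|\det M|=|p|$. Moreover, $N(p/r)\,q^{3\ds(r',r)}=\eps q^d$. So Lemmas~\ref{lem:leg} and~\ref{lem:FK} turn \eqref{eq:key} into
\begin{equation}\label{eq:twovar}
S_{\Gamma_{p/r},v_0}(x,q)=\eps\,q^d\cdot T_{p/r}\Bigl[(x^{\frac1{2r}}-x^{-\frac1{2r}})F_K(x,q)\Bigr].
\end{equation}

It remains to see that the exponent of $x$ records the $\Spinc$ structure. Let $h$ be the column of $pM^{-1}$ at $v_0$. It is integral because $|\det M|=|p|$, and it satisfies $(h,My)=p\,y_{v_0}$ and $h_{v_0}=p/e=r$. Thus $\ell\mapsto(h,\ell)$ induces a homomorphism $\Z^V/M\Z^V\to\Z/p$. This is onto because $r$ is prime to $p$, and hence bijective because both groups have order $|p|$. Writing $\mathbf 1=(1,\dots,1)$, we also have
\[
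(h,\delta)\equiv(h,Mh)+(h,M\mathbf 1)=p(r+1)\equiv r+1\pmod 2.
\]
Therefore $\ell\mapsto(h,\ell)$ identifies $\Spinc(Y_{p/r})$ with $(\Z+\frac{r+1}2)/p\Z$. This is the labelling in the theorem, and in \cite[Section 6.8]{GM}.

On both sides of \eqref{eq:twovar}, keep the monomials whose exponent of $x$ lies in $-a/p+\Z$, and then set $x=1$. On the left, that exponent is $-(h,\ell)/p$, so we obtain the convergent sum $\Zhat_a(Y_{p/r};q)$. On the right, $T_{p/r}$ sends $x^u$ to $x^{-ru/p}q^{-u^2r/p}$, so we obtain the Laplace transform $\CL^{(a)}_{p/r}$, which therefore converges as well.
\end{proof}

\begin{remark}
The exponent $d$ is the quantity $\alpha(p,r)$ of \cite[Section 6.2]{GM}, provided the Dedekind sum printed there is read as $\ds(|p|,r)$. A correction to this exponent is also noted in \cite{Park2}. For $p=-1$ we get $d=-\frac r4-\frac1{4r}$, the value used in \cite[Section 7.2]{GM}.
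\end{remark}

\subsection{The gluing formula}\label{sec:glue}
The standard gluing of $(\Gamma^-,v_0^-)$ and $(\Gamma^+,v_0^+)$ merges the two distinguished vertices into one vertex $v_0$ and adds their weights. If we extend vectors and matrices by zero, then $M=M^-+M^+$ and $a=a^-+a^+$. The integral in Theorem~\ref{thm:glue} is a principal value, with the two powers of $\omega$ multiplied before they are expanded.

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
A vector $y\in\Z^V$ is the same thing as a pair $y^\pm$ with a common entry $n$ at $v_0$, and then $\ell=a+My$ equals $\ell^-+\ell^+$. The quantity
\[
(\ell,M^{-1}\ell)-(a,M^{-1}a)=2(a,y)+(y,My)
\]
is the sum of its analogues for $\Gamma^-$ and $\Gamma^+$, and so is $\tr M$. In the product of the terms of \eqref{eq:open} indexed by $y^-$ and $y^+$, the factor involving $x$ is $\omega^{2-\delta_{v_0}}x^{\ell_{v_0}}$. Its integral is $c_{2-\delta_{v_0}}(-\ell_{v_0})$, which completes the coefficient to $w_{-\ell}=w_\ell$. Multiplying by $(-1)^\tau q^\xi$, where
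\begin{align*}
\tau&=\pi(M)-\pi(M^-)-\pi(M^+),\\
\xi&=\tfrac34\bigl(\sigma(M)-\sigma(M^-)-\sigma(M^+)\bigr)-(a,M^{-1}a)+\textstyle\sum_\pm\bigl(a^\pm,(M^\pm)^{-1}a^\pm\bigr),
\end{align*}
we obtain the term of \eqref{eq:Z} indexed by $\ell$.
\end{proof}

\section{Torus knots}\label{sec:torus}

Let $0<s'<s$ and $0<t'<t$ be the integers with $st'+ts'=st-1$. In the standard plumbing for $T(s,t)$, the distinguished vertex has a single branch $B$. It consists of a root $\rho$ of weight $-1$, carrying the legs $L(s,s')$ and $L(t,t')$; see \cite{EN} or \cite[Section 7.1]{GM}.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
At $\rho$ we have $e=-1+s'/s+t'/t=-1/st$. Put $\eta=x^{1/2st}$, so that $T_e(\eta^m)=x^{m/2}q^{m^2/4st}$. By Lemma~\ref{lem:FK}, equation \eqref{eq:rec} and Lemma~\ref{lem:leg},
\[
F_K=F_B=q^\kappa\;T_e\left[\frac{(\eta^s-\eta^{-s})(\eta^t-\eta^{-t})}{\eta^{st}-\eta^{-st}}\right],\qquad
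\kappa=\frac14\Bigl(st+\frac1{st}-3\Bigr)+3\,\ds(s',s)+3\,\ds(t',t),
\]
where the fraction stands for the average of its expansions at $0$ and $\infty$. At $\eta=0$ it expands as
\[
\frac{-\eta^{st-s-t}+\eta^{st+s-t}+\eta^{st-s+t}-\eta^{st+s+t}}{1-\eta^{2st}}=\sum_{m\geq1}\eps_m\eta^m,
\]
because the four exponents in the numerator are distinct and lie between $0$ and $2st$. The fraction is odd under $\eta\mapsto\eta^{-1}$, so the average is $\frac12\sum\eps_m(\eta^m-\eta^{-m})$.

Finally, $ts'\equiv-1\pmod s$ gives $\ds(s',s)=-\ds(t,s)$, and likewise $\ds(t',t)=-\ds(s,t)$. By \eqref{eq:recip},
\[
\kappa=\frac14\Bigl(st-\frac st-\frac ts\Bigr)=\frac{(s-1)(t-1)}2-\frac{(st-s-t)^2}{4st}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:trefoil}
For $K=T(s,t)$, the only vertex of $\Gamma_{p/r}$ of degree at least $3$ is $\rho$, and \eqref{eq:square} at $v_0$ gives $(M^{-1})_{\rho\rho}=-st+(st)^2r/p$. So Theorem~\ref{thm:Dehn} applies exactly when $p/r\notin[0,st]$.

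For the trefoil, $F_K=\frac12\sum\eps_m(x^{m/2}-x^{-m/2})\,q^{(m^2+23)/24}$. The slope $-1$ has $\eps=1$ and $d=-\frac12$, and we recover the known series
\[
\Zhat_0(\Sigma(2,3,7);q)=q^{1/2}(1-q-q^5+q^{10}-q^{11}+q^{18}+\cdots).
\]
The slope $5$ yields a lens space \cite{Moser}, which does have a negative definite plumbing. Yet the exponents $\frac{m^2+23}{24}-\frac{(m\pm1)^2}{20}$ in the Laplace transform tend to $-\infty$. This is why the hypothesis of Theorem~\ref{thm:Dehn} is placed on the tree $\Gamma_{p/r}$.
\end{example}

\end{document}
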